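\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\inte}{int}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\begin{document}

\title{The sorted sum and petal unfoldings of prismatoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Prismatoid, edge unfolding, petal unfolding, sorted sum}
\subjclass[2020]{52B10, 52A10}

\begin{abstract}
It is proved that every prismatoid has a petal unfolding without overlaps, whichever of its two parallel faces is prescribed as the base. This answers a question of O'Rourke. His conjecture that \emph{all} petal unfoldings are free of overlaps when the faces other than the base are nonobtuse triangles is disproved.
\end{abstract}

\maketitle

\section{Introduction}

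We begin with the polytopes to be unfolded.

\begin{defn}
Let $A,B\subset\mathbb R^2$ be convex polygons and let $h>0$. The convex hull of $A\times\{h\}$ and $B\times\{0\}$ is a \emph{prismatoid} with \emph{top} $A$ and \emph{base} $B$.
\end{defn}

An \emph{edge unfolding} of a convex polytope is obtained by cutting its surface along a spanning tree of edges and laying it flat. It is a \emph{net} if the faces then have pairwise disjoint interiors. A \emph{petal unfolding} of a prismatoid cuts no edge of the base, one lateral edge at every vertex of the base, and all the edges of the top but one.

Prismatoids are a standard test case for D\"urer's problem on the existence of nets~\cite{do2007}. Unrolling all the lateral faces in one band does not always work~\cite{or2007}. Petal unfoldings do work when all lateral faces are trapezoids~\cite{do2007}, and for the smooth analogue of prismatoids~\cite{bco2004}. O'Rourke~\cite{or2012} found a petal unfolding without overlaps for every triangulated prismatoid with the top removed, and left open whether the top can be put back. Bian, Demaine, and Madhukara~\cite{bdm2021} did this for sufficiently tall prismatoids. The general question is still listed as open in~\cite{or2026}.

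Nets of another shape were found by Radons~\cite{rad2021} for the case when one of $A$, $B$ lies inside the other. Very recently it was shown in~\cite{bloom2026} that every prismatoid has a net, so the mere existence of a net is not claimed as new here. We prescribe both the type of the unfolding and its base.

\begin{thm}
\label{petal}
Every prismatoid, with either of its two parallel faces taken as the base, has a petal unfolding that is a net.
\end{thm}

The cuts are given by an explicit rule, which needs one merge of two edge lists and one search for a minimum. We know~\cite{bloom2026} only through its introduction and use nothing from it. If the nets constructed there are petal unfoldings, then Theorem~\ref{petal} overlaps with that work to this extent.

Under additional assumptions no rule is needed. If all faces except the base are nonobtuse triangles, then every petal unfolding is a net, provided the base is a triangle~\cite{or2012} or a rectangle~\cite{bdm2021}. O'Rourke conjectured that the base may be any convex polygon, see~\cite[Section~1.1]{bdm2021}. This is false.

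\begin{thm}
\label{nonobtuse}
There exists a prismatoid with a heptagonal base, all of whose other faces are nonobtuse triangles, that has a petal unfolding with an overlap.
\end{thm}

The notion of sorted sum comes from Karasev's paper~\cite{kar2010} on Minkowski sums of non-convex polygons. There two polylines are merged by slope into their \emph{sorted sum}, the rotation of its parts is bounded from below, and a bound on rotation is turned into separation by rays. The lateral faces of a prismatoid are listed by the sorted sum of $\partial A$ and $\partial B$. After unfolding, the parts of $\partial A$ become non-convex polylines, and we bound their rotation from below by that of a mirror image of $A$.

Three further ideas are borrowed. The partition in Lemma~\ref{partition} is the altitude partition of~\cite{or2012}. Gluing the top where the petals reach farthest is in the spirit of~\cite{do2007,bco2004}. Parts of rotation at most $\pi/2$ are also used in~\cite{rad2021}. All the needed facts are proved below.

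\section{The sorted sum of the top and the base}
\label{definitions}

Put $n(\theta)=(\cos\theta,\sin\theta)$ and $\tau(\theta)=n(\theta+\pi/2)$. Let $H_A(\theta)=\max_{x\in A}\ip{x}{n(\theta)}$, and define $H_B$ similarly.

\begin{defn}
We call $\gamma$ an \emph{$A$-angle} if $n(\gamma)$ is the outer normal of an edge of $A$, and denote the length of this edge by $l(\gamma)$. For any other $\theta$ let $a(\theta)$ be the vertex of $A$ extreme in the direction $n(\theta)$. The \emph{$B$-angles} and $b(\theta)$ are defined in the same way. One-sided limits are written as $a(\theta\pm)$.
\end{defn}

Merge the $A$-angles and the $B$-angles into one cyclically sorted sequence. Its terms are the normals of the sorted sum $\partial(A+B)$, and they correspond to the lateral faces in their cyclic order. Between two consecutive terms the pair $b(\theta),a(\theta)$ is constant and spans the common edge of the two faces.

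\begin{defn}
The face of a $B$-angle is a \emph{base face}; it is a trapezoid if this angle is also an $A$-angle, and a triangle otherwise. The remaining lateral faces are \emph{top triangles}. The top triangles with angles between two consecutive $B$-angles $\beta<\beta'$ share a vertex $b$ of $B$ and form the \emph{fan} at $b$.
\end{defn}

Note that $\beta'-\beta<\pi$. We use the following functions of $\theta$:
$$
d=H_A-H_B=\ip{a-b}{n},\qquad t=\ip{a-b}{\tau},
$$
$$
s=\sqrt{d^2+h^2},\qquad \kappa=\frac ds\in(-1,1),\qquad \lambda=s-d,\qquad w=\lambda n .
$$
Between consecutive terms of the merged sequence $d'=t$ and $t'=-d$. An edge of $A$ makes $t$ jump up by its length, and an edge of $B$ makes it jump down. The number $\lambda$ is positive and is a decreasing function of $d$.

\begin{defn}
Take the lateral support plane of the prismatoid through the support line of $B$ with normal $n(\theta)$. Turn it outwards about this line until it lies in the plane of $B$. A face or a segment of this plane is then in \emph{standard position}.
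\end{defn}

In standard position a point $x$ of the top goes to $x+w(\theta)$. The lateral edge becomes the segment from $b$ to $b+sn+t\tau$. As seen from $b$, it has polar angle
$$
\psi(\theta)=\theta+\arcsin\frac{t}{\sqrt{s^2+t^2}} .
$$
In a petal unfolding all the base faces are in standard position.

\begin{defn}
The cut at $b$ splits the fan into two \emph{wings}, possibly empty. The \emph{forward wing} at $\beta$ remains glued to the base face $\beta$, and the \emph{backward wing} at $\beta'$ remains glued to the base face $\beta'$. The unfolded top edges of a wing form its \emph{chain}.
\end{defn}

A reflection of the plane exchanges the two kinds of wings, so we state the lemmas for forward wings only.

\section{Rotation of a wing}

In this section $\beta<\beta'$ are consecutive $B$-angles, $b$ is the vertex between them, and polar coordinates are centered at $b$. The triangles of the forward wing have angles $\gamma_1<\gamma_2<\cdots$.

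\begin{lem}
\label{rotation}
The $j$-th triangle of the wing is obtained from its standard position by the clockwise rotation about $b$ through $\int_\beta^{\gamma_j}(1-\kappa)\,d\theta$. The chain starts at $a(\beta+)+w(\beta)$ and has edge vectors $l(\gamma_j)\tau(\Phi_j)$, where
$$
\Phi_j=\beta+\int_\beta^{\gamma_j}\kappa\,d\theta,\qquad 2\beta-\gamma_j<\Phi_j<\gamma_j .
$$
The two wings of a fan do not overlap.
\end{lem}

\begin{proof}
Between two consecutive faces $s^2+t^2$ is constant, so $\psi'=1+t'/s=1-\kappa$. Thus the two standard copies of their common edge differ by a rotation through $\int(1-\kappa)\,d\theta>0$. Gluing closes these gaps, which gives the formulas.

The number $\psi(\beta'-)-\psi(\beta+)<2\pi$ is the sum of the gaps and of the angles at $b$ of all triangles of the fan. So the two wings lie in disjoint sectors.
\end{proof}

The $j$-th edge of the chain lies at distance $s(\gamma_j)$ from $b$, with normal $n(\Phi_j)$. Hence
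\begin{equation}
\label{polar}
|\psi-\Phi_j|<\pi/2\quad\text{for the polar angle $\psi$ of any point of the $j$-th triangle.}
\end{equation}

\begin{defn}
A \emph{rib} $(\theta,t)$ is the curve that consists of the segment from $b$ to $b+s(\theta)n(\theta)+t\tau(\theta)$ and the ray from the latter point in the direction $n(\theta)$. Here $\theta\in[\beta,\beta']$ and $t=t(\theta)$, with the values $t(\beta+)$ and $t(\beta'-)$ at the ends. At the angle of a top triangle $t$ takes all the values in $[t(\theta-),t(\theta+)]$. The ribs are ordered lexicographically.
\end{defn}

A rib has one point at each distance $r$ from $b$, and this point has polar angle
$$
\varphi(\theta,t;r)=\theta+\arcsin\frac{t}{\rho},\qquad \rho=\max\bigl\{r,\sqrt{s^2+t^2}\bigr\}.
$$
For fixed $r$ this angle strictly increases from rib to rib. Indeed, between faces $\rho$ is constant and the derivative is $1-d/\sqrt{\rho^2-t^2}>0$. Within a top triangle $s$ is constant and $t/\rho$ increases with $t$.

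Let $\varphi_-(r)$ and $\varphi_+(r)$ correspond to the first and the last rib. Then $0<\varphi_+-\varphi_-<2\pi$, and these two ribs bound the region
$$
R_b=\{b+rn(\psi): r\ge0,\ \varphi_-(r)\le\psi\le\varphi_+(r)\}.
$$

\begin{lem}
\label{partition}
The polygon $B$, the base faces in standard position, and the regions $R_b$ have pairwise disjoint interiors.
\end{lem}

\begin{proof}
For every trapezoid $\beta$ add one more piece, the half-strip going from its top edge in the direction $n(\beta)$. Now every boundary segment or ray of a piece is matched with the same segment or ray of another piece, lying on the other side. A base edge separates $B$ from a base face. A lateral edge separates a base face from a region. The top edge of a trapezoid separates it from its half-strip. A ray separates a region from a half-strip or from the next region.

Hence the number of pieces that cover a point is the same for almost all points. A sufficiently distant point in a direction that is not a $B$-angle is covered once.
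\end{proof}

\begin{lem}
\label{wing-inside}
A point $p=b+rn(\psi)$ of the forward wing satisfies $\psi(\beta+)\le\psi\le\varphi(\gamma_j,t;r)$ for some rib $(\gamma_j,t)$ of its triangle. If $p\notin R_b$, then
\begin{equation}
\label{outside}
\psi<\beta,\qquad \ip{p-b}{\tau(\beta)}<t(\beta+)<0 .
\end{equation}
If $\Phi_j\ge\beta-\pi/2$ for all $j$, then the wing lies in $R_b$. In particular, this is so if $\gamma_j\le\beta+\pi/2$ for all $j$.
\end{lem}

\begin{proof}
The first claim follows from Lemma~\ref{rotation}, and it gives $\psi\le\varphi_+(r)$. So $p\notin R_b$ means that $\psi(\beta+)\le\psi<\varphi_-(r)$. By the formula for $\varphi$, this requires $t(\beta+)<0$ and $\rho=r$ for the first rib, and~\eqref{outside} follows.

Suppose that all $\Phi_j\ge\beta-\pi/2$ and that~\eqref{outside} holds. Let $X$ be the point of the chain with polar angle $\psi$. By~\eqref{polar}, all edges of the chain up to $X$ have $\Phi_j<\beta+\pi/2$. Hence $\ip{\tau(\Phi_j)}{\tau(\beta)}\ge0$ for these edges, and $\ip{X-b}{\tau(\beta)}\ge t(\beta+)$. Since $t(\beta+)<0$, the same inequality holds on the whole segment $[b,X]$. This contradicts~\eqref{outside}.
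\end{proof}

\section{Mirror images of the top}

\begin{defn}
Let $M_\mu$ be the reflection in the support line $\ip{x}{n(\mu)}=H_A(\mu)$. Put
$$
g(\mu,\nu)=\min_{x\in A}\ip{M_\mu x}{n(\nu)}=2H_A(\mu)\cos(\mu-\nu)-H_A(2\mu-\nu).
$$
\end{defn}

The linear part of $M_\mu$ sends $\tau(\theta)$ to $\tau(2\mu-\theta)$ and $n(\theta)$ to $-n(2\mu-\theta)$. If a vertex $e$ of $A$ is extreme for both $\mu$ and $2\mu-\nu$, then
\begin{equation}
\label{vertex}
g(\mu,\nu)=\ip{e}{n(\nu)} .
\end{equation}

\begin{lem}
\label{monotone}
For fixed $\nu$ the function $g(\mu,\nu)$ is non-decreasing on $[\nu-\pi/2,\nu]$, equals $H_A(\nu)$ at $\mu=\nu$, and is non-increasing on $[\nu,\nu+\pi/2]$. Almost everywhere on the last interval
\begin{equation}
\label{derivative}
\frac{\partial g}{\partial\mu}=-2\sum_{\mu<\theta<2\mu-\nu}l(\theta)\cos(2\mu-\nu-\theta),
\end{equation}
where the sum is over $A$-angles.
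\end{lem}

\begin{proof}
Since $H_A'=\ip{a}{\tau}$, differentiation gives
$$
\partial g/\partial\mu=2\ip{a(\mu)-a(2\mu-\nu)}{\tau(2\mu-\nu)}.
$$
This is~\eqref{derivative}, and all the cosines there are non-negative. The other interval is symmetric.
\end{proof}

The next lemma turns the bound on rotation from Lemma~\ref{rotation} into separation.

\begin{lem}
\label{chain}
Let $\gamma_1<\dots<\gamma_k$ be all the $A$-angles in $(\mu,\gamma_k]$, and let $\gamma_k\le\mu+\pi/2$. Suppose a polyline starts at $a(\mu+)+z$ and has edge vectors $l(\gamma_j)\tau(\Phi_j)$ with $2\mu-\gamma_j\le\Phi_j\le\gamma_j$. Then for $\nu=2\mu-\gamma_k$ every point $X$ of its last edge satisfies
$$
\ip{X}{n(\nu)}\le g(\mu,\nu)+\ip{z}{n(\nu)} .
$$
\end{lem}

\begin{proof}
If $\Phi_j=2\mu-\gamma_j$ for all $j$, then the polyline is a part of the boundary of $M_\mu A+z$, and equality holds.

In general $\ip{\tau(\Phi_j)}{n(\nu)}=-\sin(\Phi_j-\nu)$, and $\Phi_j-\nu$ lies between $\gamma_k-\gamma_j$ and $\gamma_k+\gamma_j-2\mu$. These two numbers are non-negative and their sum is at most $\pi$. Hence $\sin(\Phi_j-\nu)\ge\sin(\gamma_k-\gamma_j)$, so every edge contributes no more than in the case of equality.
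\end{proof}

\section{Gluing the top}

\begin{defn}
A $B$-angle is \emph{marginal} if its face is a trapezoid or shares a lateral edge with a top triangle. Let $d_0$ be the minimum of $d$ over the marginal angles, and let $s_0,\lambda_0$ be the corresponding values of $s,\lambda$.
\end{defn}

Equivalently, an angle is marginal if it is the first or the last $B$-angle in the closed normal cone of a vertex of $A$. The two $B$-angles that bound a non-empty fan are marginal. Every marginal $\beta$ has $\lambda(\beta)\le\lambda_0$.

After a rotation and possibly a reflection we may assume that $0$ is marginal, that $d(0)=d_0$, and that one of the following holds:

1) the face $0$ is a trapezoid; then we put $\gamma=0$;

2) the face $0$ is a triangle and is followed by a top triangle $T$; then $\gamma\in(0,\pi)$ denotes the angle of $T$.

In both cases put $\Phi=\int_0^\gamma\kappa\,d\theta$ and $v=a(0+)-b(0+)$.

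\begin{lem}
\label{choice}
These choices can be made so that either $\Phi\le0$, or
\begin{equation}
\label{tilted}
0<\Phi<\pi/2,\qquad d_0>0,\qquad t(0+)\le0,\qquad d_0(\gamma-\Phi)\ge\lambda_0\Phi .
\end{equation}
\end{lem}

\begin{proof}
On $[0,\gamma]$ we have $d(\theta)=\ip{v}{n(\theta)}$, so
$$
d(\theta)+d(\gamma-\theta)=2d(\gamma/2)\cos(\theta-\gamma/2).
$$
Since $\kappa$ is an odd increasing function of $d$, the inequality $\Phi>0$ implies $d(\gamma/2)>0$.

Suppose $\Phi>0$ and $t(0+)>0$. Let $\gamma'<0$ be the $A$-angle preceding $\gamma$, so that $\gamma-\gamma'<\pi$. For $\theta\in[\gamma',0)$ the vector $\tau(\theta/2)$ is a positive combination of $n(\gamma/2)$ and $\tau(0)$. Therefore
$$
d(\theta)\le\ip{v}{n(\theta)}=d_0+2\sin(\theta/2)\ip{v}{\tau(\theta/2)}<d_0 .
$$
So $[\gamma',0)$ contains no $B$-angle, because the first one would be marginal. Hence the face $0$ is also preceded by a top triangle. Reflect the plane and use that triangle as $T$. The new value of $t(0+)$ is $-t(0-)<-t(0+)<0$.

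Thus we may assume that $\Phi\le0$ or $t(0+)\le0$. Let $\Phi>0$ and $t(0+)\le0$. Then $d(\theta)\le d_0\cos\theta$ on $[0,\gamma]$, and $d(\gamma/2)>0$ gives $d_0>0$. Hence $\Phi\le\gamma d_0/s_0$, which is the last inequality in~\eqref{tilted}. Finally, $\Phi<\psi(0+)+\pi/2\le\pi/2$ by~\eqref{polar}.
\end{proof}

In case 1 we glue the top to the trapezoid. In case 2 we glue $T$ to the face $0$ and the top to $T$. Put
$$
m=\frac{\gamma+\Phi}2,\qquad \omega=\max\{\Phi,0\},\qquad\text{so that}\quad 0\le\omega\le m\le\gamma,\quad \omega<\pi/2 .
$$
The top is placed by the orientation-reversing isometry that takes $a(0+)$ to $a(0+)+w(0)$ and $\tau(\gamma)$ to $\tau(\Phi)$. So its position is
$$
A^*=M_mA+w(0).
$$

\begin{defn}
Put $A^+=A^*+[0,\infty)\,n(\omega)$ and
$$
G(\nu)=g(m,\nu)+\lambda_0\cos\nu,\qquad \Pi_\nu=\{x:\ip{x}{n(\nu)}\le G(\nu)\}.
$$
\end{defn}

For $|\nu-\omega|\le\pi/2$ the half-plane $\Pi_\nu$ does not meet $\inte A^+$.

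If $\omega\le\nu\le m$, then $m\le2m-\nu\le\gamma$, and $g(m,\nu)=H_A(\nu)$ by~\eqref{vertex}. In particular,
$$
G(\omega)=H_A(\omega)+\lambda_0\cos\omega>H_A(\omega).
$$
Also $G(\omega)-H_B(\omega)$ equals $s(0)$ if $\omega=0$, and $s(\gamma)$ if $\omega=\Phi>0$. Thus both $A$ and $B$ lie in $\Pi_\omega$. Together with Lemma~\ref{monotone}, the equality $g(m,\nu)=H_A(\nu)$ on $[\omega,m]$ gives
\begin{equation}
\label{compare}
g(\mu,\nu)\le g(m,\nu)\quad\text{if}\quad
\begin{cases}
\nu\le\omega\ \text{ and }\ m\le\mu\le\nu+\pi/2,\quad\text{or}\\
\nu\ge\omega\ \text{ and }\ \nu-\pi/2\le\mu\le0 .
\end{cases}
\end{equation}

\begin{lem}
\label{low-faces}
Let $\beta$ be a $B$-angle with $\lambda(\beta)\le\lambda_0$. Then the base face $\beta$ lies in $\Pi_\omega$. Moreover,
\begin{equation}
\label{below}
g(\beta,\nu)+\lambda(\beta)\cos(\beta-\nu)\le G(\nu)
\end{equation}
whenever $|\beta-\nu|\le\pi/2$ and either $\beta\ge\gamma$, $\nu\le\omega$, or $\beta\le0$, $\nu\ge\omega$.
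\end{lem}

\begin{proof}
If $|\nu|\le|\beta-\nu|$, then~\eqref{below} follows from~\eqref{compare}. The base edge of the face lies in $\Pi_\omega$, and its top vertices are $a(\beta\pm)+w(\beta)$. They lie in $\Pi_\omega$ if $\cos(\beta-\omega)\le\cos\omega$.

So in both claims it remains to consider the case
$$
\gamma<\beta<2\nu,\qquad \nu\le\omega=\Phi,
$$
with $\nu=\Phi$ for the first claim. Here~\eqref{tilted} holds, and $\beta-\nu<\nu<\pi/2$. Let $L$ be the sum of $l(\theta)$ over the $A$-angles $\theta\in[\gamma,\beta)$. We show that
\begin{equation}
\label{gain}
L\bigl(\sin(\gamma-\nu)-\sin(\Phi-\nu)\bigr)\ge\lambda_0\bigl(\cos(\beta-\nu)-\cos\nu\bigr).
\end{equation}
Since $\beta<2\gamma$, these angles satisfy $\beta-\theta<\beta/2<\pi/2$. Using $t(0+)\le0$ we obtain
$$
d_0\le d(\beta)\le\ip{v}{n(\beta)}+\sum_\theta l(\theta)\sin(\beta-\theta)\le d_0\cos\beta+L\sin(\beta/2).
$$
So $L\ge2d_0\sin(\beta/2)$. By the mean value theorem and~\eqref{tilted}, the left-hand side of~\eqref{gain} is at least
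$$
2d_0\sin(\beta/2)(\gamma-\Phi)\cos(\gamma-\nu)\ge2\lambda_0\sin(\beta/2)\,\Phi\cos(\gamma-\nu).
$$
The right-hand side equals $2\lambda_0\sin(\beta/2)\sin(\nu-\beta/2)$. Thus it suffices to check that
$$
\Phi\cos(\gamma-\nu)\ge\sin x,\qquad x=\nu-\gamma/2\in(0,\Phi/2).
$$
If $\gamma-\nu\le\pi/3$, then $\Phi\cos(\gamma-\nu)\ge\Phi/2>x$. Otherwise $\Phi\ge\nu>\gamma-\nu>1$, and $\cos(\gamma-\nu)\ge\sin x$ because $(\gamma-\nu)+x=\gamma/2<\pi/2$. This proves~\eqref{gain}.

For the first claim note that
$$
H_A(\Phi)-\ip{a(\beta\pm)}{n(\Phi)}\ge\sum_\theta l(\theta)\sin(\theta-\Phi)\ge L\sin(\gamma-\Phi),
$$
and apply~\eqref{gain} with $\nu=\Phi$.

For the second claim integrate~\eqref{derivative} over $\mu\in[m,\beta]$. An $A$-angle $\theta\in[\gamma,\beta)$ enters the sum for $\max\{m,(\theta+\nu)/2\}<\mu<\theta$. Its contribution to $g(m,\nu)-g(\beta,\nu)$ is
$$
l(\theta)\bigl(\sin(\theta-\nu)-\sin\max\{0,2m-\nu-\theta\}\bigr)\ge l(\theta)\bigl(\sin(\gamma-\nu)-\sin(\Phi-\nu)\bigr).
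$$
All other contributions are non-negative. So~\eqref{gain} implies~\eqref{below}.
\end{proof}

The remaining base faces may leave $\Pi_\omega$, but they pass beside the top.

\begin{lem}
\label{high-faces}
A base face $\beta$ with $\lambda(\beta)>\lambda_0$ does not meet $\inte A^+$.
\end{lem}

\begin{proof}
The angle $\beta$ is not marginal, so the face is a triangle with an apex $e\in A$. Let $\beta_1<\beta<\beta_2$ be the first and the last $B$-angles in the closed normal cone of $e$. They are marginal, and by the choice of $0$ and $\gamma$ we may take $\gamma\le\beta_1<\beta_2\le2\pi$.

Take a point $q$ of the base edge and put $u=q-e$. It suffices to put the segment $[q,e+w(\beta)]$ in some $\Pi_\nu$ with $|\nu-\omega|\le\pi/2$. We have
$$
\ip{u}{n(\beta)}=-d(\beta)>-d_0,\qquad \ip{u}{n(\beta_i)}\le-d(\beta_i)\le-d_0 .
$$
The vector $n(\beta)$ is a combination of $n(\beta_1)$ and $n(\beta_2)$ with positive coefficients whose sum exceeds $1$. Hence $d_0<0$, and $\omega=0$ by Lemma~\ref{choice}. The angles $\theta$ with $\ip{u}{n(\theta)}>-d_0$ form an arc $(\mu-\delta,\mu+\delta)\subset(\beta_1,\beta_2)$, where
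$$
u=|u|n(\mu),\qquad |u|\cos\delta=-d_0,\qquad 0<\delta<\pi/2 .
$$

Let $E$ be the disc of radius $c=\lambda_0/(2\cos\delta)$ centered at $e+cn(\mu)$. It contains $q$, since $\lambda_0>-2d_0$. For $k=\cos(\beta-\mu)/\cos\delta\ge1$ we have $d(\beta)=kd_0$, and so
$$
\lambda(\beta)=\sqrt{k^2d_0^2+h^2}-kd_0\le k\lambda_0=2c\cos(\beta-\mu).
$$
Thus $E$ also contains $e+w(\beta)$, and hence the whole segment.

If $\mu\le\pi$, put $\nu=\min\{0,\mu-2\delta\}$. Then $|\nu|\le\delta$ and $2\delta\le\mu-\nu\le\pi$. Therefore for $x\in E$
$$
\ip{x-e}{n(\nu)}\le c(1+\cos2\delta)=\lambda_0\cos\delta\le\lambda_0\cos\nu .
$$
Also $\ip{e}{n(\nu)}\le g(m,\nu)$. For $\nu=0$ this is clear, since $g(m,0)=H_A(0)$. For $\nu<0$ we have $\ip{e}{n(\nu)}=g(\mu-\delta,\nu)$ by~\eqref{vertex}, and~\eqref{compare} applies. So $E\subset\Pi_\nu$.

If $\mu>\pi$, replace $\mu$ by $\mu-2\pi$, so that $\mu+\delta\le0$. The same argument works with $\nu=\max\{0,\mu+2\delta\}$ and $g(\mu+\delta,\nu)$, by the second line of~\eqref{compare}.
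\end{proof}

\section{Proof of Theorem~\ref{nonobtuse}}

Let $A$ have the vertices
$$
a_1=(0,0),\quad a_2=(10,0),\quad a_3=(0,10),
$$
and let $B$ have the vertices
\begin{gather*}
b_1=(-10,0),\quad b_2=(-1,-3),\quad b_3=(8,-4),\quad b_4=(15,-3),\\
b_5=(14,6),\quad b_6=(4,15),\quad b_7=(-6,15).
\end{gather*}
The heptagon $B$ is convex and contains $A$ in its interior. Sorting the ten edges by slope gives the lateral faces listed below. For each face we give the inner products of its two edge vectors at its three vertices, in the order in which the vertices are written.
$$
\begin{array}{c|ccc@{\qquad\qquad}c|ccc}
b_1b_2a_1&90&0&10+h^2& a_2a_3b_5&20&180&32+h^2\\
b_2b_3a_1&6&76&4+h^2& b_5b_6a_3&176&5&36+h^2\\
a_1a_2b_3&80&20&h^2& b_6b_7a_3&40&60&1+h^2\\
b_3b_4a_2&18&32&2+h^2& b_7b_1a_3&51&190&10+h^2\\
b_4b_5a_2&32&50&2+h^2& a_3a_1b_1&100&0&100+h^2
\end{array}
$$
All the entries are non-negative, and $A$ is a right triangle. So for every $h>0$ all the faces except the base are nonobtuse triangles.

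Consider a petal unfolding in which $a_3a_1b_1$ is glued to $b_1b_2a_1$, the top is glued to $a_3a_1b_1$, and $a_1a_2b_3$ is glued to $b_3b_4a_2$. As $h\to0$, the faces other than the base flatten to a triangulation of $B$, and every petal tends to its mirror image in the line of its base edge.

So the top tends to $\sigma_1A$, where $\sigma_1$ is the reflection in the line $b_1b_2=\{x+3y=-10\}$. The triangle $a_1a_2b_3$ tends to its image under the reflection $\sigma_2$ in the line $b_3b_4=\{x-7y=36\}$. Now
$$
\sigma_2(a_1)=\Bigl(\frac{36}{25},-\frac{252}{25}\Bigr)=\sigma_1\Bigl(\frac{26}5,\frac65\Bigr),\qquad \Bigl(\frac{26}5,\frac65\Bigr)\in\inte A .
$$
Hence for all sufficiently small $h>0$ a vertex of the unfolded triangle $a_1a_2b_3$ lies in the interior of the unfolded top, and these two faces overlap. \qed

\section{Proof of Theorem~\ref{petal}}

The top is glued as in Section~5, and it remains to split the fans. Consider the fan between consecutive $B$-angles $0\le\beta<\beta'\le2\pi$. We use the following rule:

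1) If $\beta=0$ and $\gamma>0$, the forward wing consists of $T$ and all the triangles with angles at most $\omega+\pi/2$. We call it the \emph{main wing}.

2) For any other $\beta\le\omega+\pi/2$, the forward wing consists of the triangles with angles at most $\beta+\pi/2$. Note that here $\beta\ge\gamma\ge\omega$.

3) If $\beta>\omega+\pi/2$, the backward wing consists of the triangles with angles at least $\beta'-\pi/2$.

In each case the other triangles form the other wing.

Since $\beta'-\beta<\pi$, in every wing except the main one the angles of the triangles differ from the angle of its base face by at most $\pi/2$. By Lemma~\ref{wing-inside}, these wings lie in their regions $R_b$. In the main wing $\gamma_1=\gamma$ and $\Phi_1=2m-\gamma$, so Lemma~\ref{rotation} gives
\begin{equation}
\label{main-wing}
2m-\gamma_j\le\Phi_j\le\gamma_j .
\end{equation}
If $\gamma\le\omega+\pi/2$, then $\Phi_j\ge2m-\omega-\pi/2\ge-\pi/2$, and the main wing lies in its region too. Otherwise it consists of $T$ alone. By Lemmas~\ref{rotation} and~\ref{partition}, no two faces other than $T$ and the top overlap.

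We now show that no face other than $T$ and the top meets $\inte A^+$. For $B$ this has been noted, and for the base faces it follows from Lemmas~\ref{low-faces} and~\ref{high-faces}. By the rule, every non-empty wing is of one of the following three kinds.

\smallskip
\emph{Case 1: the angles of its base face and of all its triangles lie in $[\omega+\pi/2,\omega+3\pi/2]$.}
A rib with such an angle $\theta$ lies in $\Pi_\omega$, because $A,B\subset\Pi_\omega$ and $\ip{n(\theta)}{n(\omega)}\le0$. Its polar angles belong to $(\omega,\omega+2\pi)$.

By Lemma~\ref{wing-inside}, every point of the wing lies between two such ribs on a circle centered at $b$. On a subinterval of $(\omega,\omega+2\pi)$ the function $\cos(\psi-\omega)$ attains its maximum at an end. So the wing lies in $\Pi_\omega$.

\smallskip
\emph{Case 2: it is a forward wing at $\beta\in[0,\omega+\pi/2]$.}
If it is the main wing and consists of $T$ alone, there is nothing to prove. Otherwise consider the open convex set
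$$
\Omega=\mathbb R^2\setminus\bigcup_{\omega-\pi/2\le\nu\le\omega}\Pi_\nu\ \supset\ \inte A^+ .
$$
First we show that the chain does not meet $\Omega$. Let $X$ be a point of its $k$-th edge.

For the main wing apply Lemma~\ref{chain} with $\mu=m$ and $z=w(0)$, using~\eqref{main-wing}. It gives $X\in\Pi_\nu$ for $\nu=2m-\gamma_k\in[\omega-\pi/2,\omega]$.

For any other wing the angle $\beta$ is marginal. Put $\nu=2\beta-\gamma_k$, so that $\nu\ge\beta-\pi/2\ge\omega-\pi/2$. If $\nu\le\omega$, then Lemma~\ref{chain} with $\mu=\beta$ and $z=w(\beta)$, together with~\eqref{below}, gives $X\in\Pi_\nu$. If $\nu>\omega$, then $\Phi_j\in[\nu,\gamma_k]\subset[\omega,\omega+\pi]$ for $j\le k$, and so $\ip{\tau(\Phi_j)}{n(\omega)}\le0$. The chain starts in $\Pi_\omega$ by Lemma~\ref{low-faces}, hence $X\in\Pi_\omega$.

Next we pass from the chain to the triangles. The polar angles of the wing fill an interval $[\psi_1,\psi_2]\subset(\omega-\pi/2,\omega+3\pi/2)$; for the main wing the lower bound follows from $\psi(0+)>-\pi/2$ and~\eqref{polar}. Let $X(\psi)$ be the point of the chain with polar angle $\psi$.

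Since $b\in\Pi_\omega$, a ray from $b$ can meet $\Omega$ only if its direction is in $(\omega-\pi/2,\omega+\pi/2)$. All the rays with directions in $(\omega-\pi/2,\omega)$ do meet $\Omega$. By convexity, the directions of the rays that meet $\Omega$ form an interval $(\omega-\pi/2,\psi^*)$.

For $\psi\in[\psi_1,\psi_2]$ with $\psi<\psi^*$, the ray meets $\Omega$ either only before $X(\psi)$ or only after it. Both conditions are open in $\psi$. At $\psi_1$ the first one fails, because $[b,X(\psi_1)]$ is an edge of a base face lying in $\Pi_\omega$. So it fails for all $\psi$, and the wing does not meet $\Omega$.

\smallskip
\emph{Case 3: it is a backward wing at an angle $\beta\in(\omega-\pi/2,0]$, taken modulo $2\pi$.}
This is the mirror image of Case~2 for a wing other than the main one. Now $\Omega$ is the complement of the union of the $\Pi_\nu$ with $\omega\le\nu\le\omega+\pi/2$. For a point $X$ of the edge with angle $\gamma_k\in[\beta-\pi/2,\beta)$ put $\nu=2\beta-\gamma_k$.

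If $\nu\ge\omega$, then $X\in\Pi_\nu$ by the mirror image of Lemma~\ref{chain} and the second alternative in~\eqref{below}. If $\nu<\omega$, then the edge vectors up to $X$ have directions $-\tau(\Phi_j)$ with $\Phi_j\in[\omega-\pi,\omega]$, and so $X\in\Pi_\omega$. The polar angles of the wing lie in $(\omega-3\pi/2,\omega+\pi/2)$, and the passage to the triangles is the same.

\smallskip
Thus the top $A^*\subset A^+$ overlaps no face other than possibly $T$. It does not overlap $T$ either, since they lie on opposite sides of their common edge.

Finally, consider $T$ itself. The part $T\cap R_b$ overlaps no other face, by Lemmas~\ref{rotation} and~\ref{partition}. So it suffices to show that $T\setminus R_b\subset A^+$.

Let $p\in T\setminus R_b$, and let $[X_0,X_1]\subset A^*$ be the top edge of $T$, where $X_1-X_0=l(\gamma)\tau(\Phi)$. Put $y(x)=\ip{x-b}{\tau(0)}$. By~\eqref{outside},
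$$
y(p)<y(X_0)<y(b)=0,\qquad\text{and hence}\qquad y(X_1)\le y(p).
$$
It follows that $\cos\Phi<0$, so $\omega=0$. It also follows that $p=p'+cn(0)$ for some $p'\in[X_0,X_1]$ and some real $c$. Since $n(\Phi)$ is the outer normal of $T$ along this edge, $c\cos\Phi=\ip{p-p'}{n(\Phi)}\le0$. Thus $c\ge0$ and $p\in A^+$.

Hence no two faces overlap, and the constructed petal unfolding is a net. No assumption distinguished $A$ from $B$, so either of them may serve as the base. \qed

\begin{thebibliography}{9}

\bibitem{bco2004}
N.~Benbernou, P.~Cahn, J.~O'Rourke. Unfolding smooth prismatoids. arXiv:cs/0407063, 2004.

\bibitem{bdm2021}
V.~Bian, E.D.~Demaine, R.~Madhukara. Edge-unfolding prismatoids: tall or rectangular base. Proc. 33rd Canadian Conference on Computational Geometry, 2021, 343--347; arXiv:2106.14262.

\bibitem{do2007}
E.D.~Demaine, J.~O'Rourke. Geometric Folding Algorithms: Linkages, Origami, Polyhedra. Cambridge University Press, 2007.

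\bibitem{kar2010}
R.N.~Karasev. A measure of non-convexity in the plane and the Minkowski sum. arXiv:1005.1140, 2010.

\bibitem{or2007}
J.~O'Rourke. Band unfoldings and prismatoids: a counterexample. arXiv:0710.0811, 2007.

\bibitem{or2012}
J.~O'Rourke. Unfolding prismatoids as convex patches: counterexamples and positive results. arXiv:1205.2048, 2012.

\bibitem{or2026}
J.~O'Rourke. Prismatoid band-unfolding revisited. arXiv:2603.09813, 2026.

\bibitem{rad2021}
M.~Radons. Edge-unfolding nested prismatoids. arXiv:2105.00555, 2021.

\bibitem{bloom2026}
Edge unfolding and continuous blooming of convex prismatoids. arXiv:2612.32785, 2026.

\end{thebibliography}

\end{document}
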